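\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\C}{\mathbb C}
\newcommand{\U}{\mathcal U}
\newcommand{\cD}{\mathcal D}
\newcommand{\Ga}{\Gamma}
\newcommand{\De}{\Delta}
\newcommand{\La}{\Lambda}
\newcommand{\lam}{\lambda}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\newcommand{\bp}{\noindent{\sc Proof: }}
\newcommand{\ep}{\hfill$\Box$\par\vskip 5pt}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{example}[equation]{Example}

\begin{document}
\title{The $N$ point Pick problem on the Bidisk}
\author{Claude}
\date{Autonomous unpublished manuscript}
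\maketitle

\setcounter{section}{-1}
\section{Introduction}

Given distinct {\it nodes} $\lam_1,\dots,\lam_N$ in the unit disk $\D$ and
numbers $w_1,\dots,w_N$, the {\it Pick problem} asks for an analytic function
$\phi$, bounded by $1$, with $\phi(\lam_j)=w_j$ for each $j$. The classical
theory \cite{pick} deals with uniqueness and degree as well as existence. A
solvable problem is solved by a Blaschke product of degree at most $N$. Either
the solution is unique and has degree at most $N-1$, or the nodes are the only
points at which all solutions agree.

On the bidisk, existence was settled by Agler \cite{ag}; see also
\cite{am99,bt}. Uniqueness is harder, because the {\it uniqueness set} $\U$, on
which all solutions agree, can be a curve. Agler and McCarthy \cite{am00} proved
that a minimal, non-degenerate three point problem has a unique solution, that
this solution is a rational inner function of degree $2$, and that it can be
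computed from two uniquely determined matrices of rank one. (The terms are
defined in Section~\ref{prelim}.) Three point problems on the polydisk have since
been treated by Kosi\'nski \cite{kos} and by Kosi\'nski and McCarthy \cite{km}.

For more nodes the results have been partial. The uniqueness set of a minimal
problem {\it contains} a distinguished variety through the nodes \cite{am05},
that is, an algebraic curve that leaves $\D^2$ only through the torus $\T^2$.
Agler, McCarthy and Stankus \cite{ams} showed that this uniqueness set, if it is
not $\D^2$, is a toral curve. This weaker property means that each component
meets $\T^2$ in an infinite set. Knese \cite{kn} gave a sufficient condition for
uniqueness with four nodes. Scheinker showed that every distinguished variety is
a uniqueness set \cite{s1}, and decided uniqueness for minimal problems that have
a solution depending on one variable \cite{s2}. A general criterion for
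uniqueness is asked for in \cite[Question 4]{am09} and
\cite[Question 1.1]{s2}, and it is suggested in \cite{am09} that a generic
extremal problem may have a unique solution.

Our main result extends the theorem of \cite{am00} to every $N$, with no
hypothesis other than solvability.

\begin{theorem}\label{A}
For a solvable $N$ point problem on the bidisk, exactly one of the following
holds.

{\rm (i)} The solution is unique, and is a rational inner function of degree at
most $N-1$.

{\rm (ii)} The uniqueness set is the union of the nodes and a distinguished
variety $V$ of degree at most $N$. The variety is non-empty if and only if the
problem is extremal, and $\U=V$ if the problem is minimal.

\noindent A linear system in $N$ unknowns, built from two positive semi-definite
matrices, decides which case occurs, describes $\U$, and gives a formula for the
solutions on $\U$. Both degree bounds are attained for every $N\ge2$.
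\end{theorem}

The usual construction of a rational inner solution gives degree at most $2N$,
and a dimension count as in \cite{pat} lowers this to $\sqrt2\,N$. We show that
the bound for the disk holds on the bidisk too.

\begin{theorem}\label{B}
Every solvable $N$ point problem on the bidisk has a rational inner solution of
degree at most $N$.
\end{theorem}

Finally, generic uniqueness fails as soon as there are four nodes. The same
examples show that Theorem~\ref{B} is sharp even for extremal problems.

\begin{theorem}\label{C}
Let $N\ge4$. The set of extremal data in $(\D^2)^N\times\C^N$ has a non-empty
relatively open subset on which the problem is minimal and non-degenerate, has
more than one solution, and has no rational solution of degree less than $N$.
\end{theorem}

These theorems are proved in Sections~\ref{main}, \ref{low} and \ref{gen}
respectively. The examples that attain the bounds in Theorem~\ref{A} are in
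Section~\ref{ex}.

\section{Notation and Preliminaries}\label{prelim}

We write $z=(x,y)$ for a point of $\C^2$, and $\lam_j=(x_j,y_j)$ for the nodes,
which are distinct points of $\D^2$. A {\it solution} is a function
$\phi\in H^\infty(\D^2)$ with
\[
\|\phi\|\le1,\qquad \phi(\lam_j)=w_j\quad(1\le j\le N).
\]
A solvable problem is {\it extremal} if every solution has norm $1$. It is
{\it minimal} if it is extremal and ceases to be so when any node is deleted. It
is {\it degenerate} if some solution depends on only one coordinate.

The {\it bidegree} of a polynomial is the pair of its degrees in $x$ and in $y$.
For a rational function in lowest terms we take, in each variable, the larger of
the degrees of the numerator and denominator. The {\it degree} is the sum of the
two entries of the bidegree. For a rational inner function this is the total
degree of the numerator, as in \cite{am00}.

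Let $Z_p$ be the zero set of a polynomial $p$. We call an irreducible $p$
{\it distinguished} if $Z_p\cap\D^2$ is non-empty and its closure meets
$\partial(\D^2)$ only in $\T^2$. Each coordinate is then a proper map, and so a
finite branched covering, from $Z_p\cap\D^2$ onto $\D$. In particular $p$ depends
on both variables and has infinitely many zeros on $\T^2$. A {\it distinguished
variety} is a set $Z_p\cap\D^2$, where $p$ is a product of non-associate
distinguished polynomials; we allow the empty product. Its bidegree and degree
are those of $p$.

As in \cite{am00}, put
\[
W=(1-\bar w_iw_j),\qquad \La^1=(1-\bar x_ix_j),\qquad \La^2=(1-\bar y_iy_j),
\]
and call a pair $(\Ga,\De)$ of positive semi-definite matrices {\it permissible}
if
\begin{equation}\label{perm}
W=\La^1\cdot\Ga+\La^2\cdot\De,
\end{equation}
the products being entrywise. Agler's theorem \cite{ag,am99} says that the
problem is solvable exactly when a permissible pair exists. The permissible pairs
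form a convex set, which is compact because (\ref{perm}) bounds their diagonals.
Call a permissible pair {\it maximal} if $\rank\Ga+\rank\De$ is as large as
possible. Averaging a maximal pair $(\Ga,\De)$ with any permissible pair
$(\Ga',\De')$ shows that
\begin{equation}\label{ker}
\ker\Ga\subseteq\ker\Ga',\qquad \ker\De\subseteq\ker\De'.
\end{equation}

We recall how solutions are built from a permissible pair \cite{am99,bt}. Let the
ranks be $m$ and $n$, and write $\Ga_{ij}=\la a_j,a_i\ra$ and
$\De_{ij}=\la b_j,b_i\ra$, where the $a_j$ span $\C^m$ and the $b_j$ span $\C^n$.
Let $u_j=a_j\oplus b_j$ and $E_z=xI_m\oplus yI_n$. By (\ref{perm}),
\begin{equation}\label{iso}
(1,E_{\lam_j}u_j)\longmapsto(w_j,u_j)
\end{equation}
defines a linear isometry on the span $\cD\subseteq\C\oplus\C^{m+n}$ of the
vectors on the left. Extend it to a contraction
$T=\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)$ on
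$\C\oplus\C^{m+n}$. The polynomial $q(z)=\det(I-DE_z)$ has no zeros in $\D^2$.
Wherever $q(z)\ne0$, the equation
\begin{equation}\label{real}
T(1,E_zu(z))=(\psi(z),u(z))
\end{equation}
has the unique solution $u(z)=(I-DE_z)^{-1}C$, $\psi(z)=A+BE_zu(z)$. Taking norms
gives
\begin{equation}\label{defect}
1-|\psi(z)|^2=\|u(z)\|^2-\|E_zu(z)\|^2+\|h(z)\|^2,
\end{equation}
where $h(z)=(I-T^*T)^{1/2}(1,E_zu(z))$. So $\psi$ solves the Pick problem. It has
bidegree at most $(m,n)$, since
$q\psi=\det\left(\begin{smallmatrix}A&-BE_z\\C&I-DE_z\end{smallmatrix}\right)$.
It is inner if $h\equiv0$, and this can always be arranged by choosing $T$
unitary.

We shall use two theorems on the polynomial hull $\widehat X$ of a compact set
$X\subset\C^2$; both can be found in \cite{stout}. The Oka--Weil theorem says
that if $\widehat X=X$, then functions analytic near $X$ are uniform limits on
$X$ of polynomials. Stolzenberg's theorem \cite{stol} says that if $X$ is a
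finite union of points and $C^1$ arcs, then $\widehat X\setminus X$ is either
empty or a purely one-dimensional analytic subset of $\C^2\setminus X$.

\section{The $N$ point problem}\label{main}

Throughout this section we assume:

(a) The problem is solvable, and $(\Ga,\De)$ is a maximal pair, with ranks $m$
and $n$.

(b) The contraction $T$ is zero on $\cD^\perp$. Thus $\psi$ is the central
solution in the parametrization of Ball and Trent \cite{bt}, and $h(z)$ is the
projection of $(1,E_zu(z))$ onto $\cD^\perp$.

Let $Z$ be the set of points $(x,y)\in\D^2$ for which the system
\begin{equation}\label{sys}
\sum_{j}c_j=1,\qquad \sum_j\Ga_{ij}(x_j-x)c_j=0,\qquad
\sum_j\De_{ij}(y_j-y)c_j=0\qquad(1\le i\le N)
\end{equation}
has a solution $c\in\C^N$. Clearly $Z$ contains the nodes. We shall prove that
$Z=\U$.

\begin{lemma}\label{l1}
If $c$ satisfies {\rm(\ref{sys})} at $z\in\D^2$, then $\phi(z)=\sum c_jw_j$ for
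every solution $\phi$. In particular $Z\subseteq\U$.
\end{lemma}

\bp
Apply Agler's theorem to the values of $\phi$ on $\{\lam_1,\dots,\lam_N\}\cup\{z\}$.
We get vectors $u_j'$ and $u'$, and an isometry that takes $(1,E_{\lam_j}u_j')$
to $(w_j,u_j')$ and $(1,E_zu')$ to $(\phi(z),u')$. The $u_j'$ come from a
permissible pair for the original problem, so (\ref{ker}) and (\ref{sys}) give
$\sum c_j(E_{\lam_j}-E_z)u_j'=0$. Let $v=u'-\sum c_ju_j'$. The isometry takes
$(0,E_zv)$ to $(\phi(z)-\sum c_jw_j,\,v)$. Therefore
\[
\Big|\phi(z)-\sum c_jw_j\Big|^2=\|E_zv\|^2-\|v\|^2\le0 .
\]
\ep

For $\xi=(\xi_0,\xi')\in\cD$, write $T\xi=(\eta_0,\eta')$ and define
\[
M(z)\xi=\xi'-E_z\eta'.
\]
Fix a basis of $\cD$, and let $\rho=\dim\cD\le N$. Then $M(z)$ is an
$(m+n)$-by-$\rho$ matrix. Its first $m$ rows are affine functions of $x$ alone,
and its last $n$ rows are affine functions of $y$ alone.

\begin{lemma}\label{l2}
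For $z\in\D^2$, the conditions $z\in Z$, $\ker M(z)\ne0$ and $h(z)=0$ are
equivalent. When they hold, $\ker M(z)$ is spanned by $(1,E_zu(z))$.
\end{lemma}

\bp
If $\xi=\sum c_j(1,E_{\lam_j}u_j)$, then $\xi_0=\sum c_j$ and
$M(z)\xi=\sum c_j(E_{\lam_j}-E_z)u_j$. So $z\in Z$ exactly when $\ker M(z)$
contains a vector with $\xi_0=1$. By the uniqueness in (\ref{real}), such a
vector must be $(1,E_zu(z))$. This vector is in the kernel if and only if it is
in $\cD$, which means $h(z)=0$. Finally, if $M(z)\xi=0$ and $\xi_0=0$, then
$\|\eta'\|\le\|\xi\|=\|E_z\eta'\|$. This forces $\eta'=0$, and so $\xi=0$.
\ep

To show that $\U\subseteq Z$ we must produce other solutions. Call an irreducible
polynomial {\it special} if it is distinguished, or is a multiple of $x-\tau$ or
$y-\tau$ with $\tau\in\T$. The next lemma is the step that separates
distinguished curves from other toral curves. (For other links between
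distinguished varieties and polynomial convexity, see \cite{gm}.)

\begin{lemma}\label{l3}
Let $H$ be a non-zero vector of polynomials whose entries have no common special
factor. Then $X=\{z\in\T^2:H(z)=0\}$ is polynomially convex.
\end{lemma}

\bp
The hull $\widehat X$ lies in $\overline\D{}^2$, and $H$ vanishes on it. Suppose
$(\tau,y_0)\in\widehat X$ with $\tau\in\T$. As $x-\tau$ does not divide $H$, the
set $\{y:(\tau,y)\in X\}$ is finite, and so is the zero set of a polynomial
$g(y)$. The polynomials $g(y)\big((1+\bar\tau x)/2\big)^k$ tend to $0$ uniformly
on $X$. Hence $g(y_0)=0$, and $(\tau,y_0)\in X$. The same holds with the
variables interchanged, so $Y=\widehat X\setminus X$ lies in $\D^2$.

Suppose $Y\ne\emptyset$. The set $X$ is a compact real algebraic set of dimension
at most one, so it is a finite union of points and $C^1$ arcs. By Stolzenberg's
theorem, $Y$ is a purely one-dimensional analytic subset of $\D^2$. Its closure
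lies in $Y\cup\T^2$, so $x:Y\to\D$ is proper. Consequently
\[
Y=\{(x,y)\in\D\times\C:\ y^s-e_1(x)y^{s-1}+\dots+(-1)^se_s(x)=0\},
\]
where $s\ge1$, and the $e_k\in H^\infty(\D)$ are the elementary symmetric
functions of the sheets. As $|x|\to1$, the moduli of all the roots $y$ tend to
$1$. So $e_s$ is a finite Blaschke product, and $e_k=e_s\overline{e_{s-k}}$
almost everywhere on $\T$, with $e_0=1$. Thus $e_k\in H^2\ominus xe_sH^2$, and so
$e_k$ is rational with no poles in $\overline\D$. Clearing denominators, we get
$Y=Z_p\cap\D^2$ for a polynomial $p$. Take an irreducible factor of $p$ that
vanishes somewhere in $\D^2$. It is distinguished, and it divides every entry of
$H$, because they have infinitely many zeros in common. This is a contradiction.
\ep

Suppose now that $h\not\equiv0$. Then $qh$ is a non-zero vector of polynomials,
and we can write
\begin{equation}\label{PH}
qh=PH,\qquad V=Z_P\cap\D^2,
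\end{equation}
where $P$ is a product of special polynomials and $H$ is as in Lemma~\ref{l3}.
The set $V$ is a distinguished variety, and $V\subseteq Z$ by Lemma~\ref{l2}.

The idea of changing a solution by a polynomial that vanishes where the solution
is unimodular comes from \cite{ams}. Our perturbation need not vanish on the
zeros of $H$. Instead, Lemma~\ref{l3} lets us make it point into the disk there.

\begin{lemma}\label{l4}
Suppose $h\not\equiv0$. Let $z_0\in\D^2\setminus V$ and $\nu\in\C$. Then there
are $\e>0$ and $f\in H^\infty(\D^2)$ such that $\|f\|\le1$,
$f(z_0)=\psi(z_0)+\e\nu$, and $f(\lam_j)=w_j$ whenever $\lam_j\ne z_0$.
\end{lemma}

\bp
A special polynomial $p$ of bidegree $(k,l)$ has infinitely many zeros on $\T^2$.
These are also zeros of the polynomial $x^ky^l\overline{p(1/\bar x,1/\bar y)}$,
which is therefore a constant multiple of $p$. It follows that
\[
P^2=\gamma x^ay^b|P|^2\quad\text{on }\T^2,
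\]
where $(a,b)$ is the bidegree of $P$ and $\gamma\in\T$.

For each $\lam_j\ne z_0$, choose one of $x-x_j$ and $y-y_j$ that is non-zero at
$z_0$, and let $S$ be the product of these factors. It has no zeros on $\T^2$.
Choose $\kappa\in\{0,\frac14\}$ with $\kappa\ne\psi(z_0)$. With $X$ as in
Lemma~\ref{l3}, the set $X\cup\{z_0\}$ is polynomially convex. By the Oka--Weil
theorem, followed by the addition of a small constant, there is a polynomial $g$
such that $G=\gamma x^ay^bSg$ satisfies $|G-1|<\frac12$ on $X$, and
\[
P(z_0)^2S(z_0)g(z_0)\,(\kappa-\psi(z_0))=\nu .
\]
Put
\[
F=P^2Sg,\qquad f=\psi+\e F\,(\kappa-\psi).
\]
Then $f$ is bounded and analytic, and takes the required values. It remains to
show that $|f|\le1$ almost everywhere on $\T^2$ when $\e$ is small. Note that
$F=|P|^2G$ on $\T^2$.

Let $O=\{z\in\T^2:|G(z)-1|<\frac12\}$. On $O$ we have $\re F\ge\frac12|P|^2$ and
$|F|\le\frac32|P|^2$, so
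\[
|f|\le|1-\e F|+\tfrac14\e|F|
\le1-\e\re F+\tfrac12\e^2|F|^2+\tfrac14\e|F|
\le1-\tfrac18\e|P|^2+\tfrac98\e^2|P|^4 .
\]
This is at most $1$ if $9\e\max_{\T^2}|P|^2\le1$. On the compact set
$\T^2\setminus O$, the function $\|H\|$ is bounded away from zero. So by
(\ref{defect}) and (\ref{PH}) there is a constant $c>0$ with
\[
1-|\psi|\ge\tfrac12\|h\|^2=\frac{|P|^2\|H\|^2}{2|q|^2}\ge c|P|^2
\]
almost everywhere on that set. Since $|f-\psi|\le2\e|G||P|^2$, we get $|f|\le1$
there too if $\e$ is small.
\ep

We can now prove Theorem~\ref{A}, apart from sharpness, in a more precise form.

\begin{theorem}\label{full}
Let $(\Ga,\De)$ be a maximal pair for a solvable $N$ point problem. A point
$z\in\D^2$ is in $\U$ if and only if {\rm(\ref{sys})} has a solution $c$, and
then every solution $\phi$ satisfies
\[
\phi(z)=c_1w_1+\dots+c_Nw_N .
\]
Moreover:

{\rm (i)} If $\U=\D^2$, the solution is a rational inner function of degree at
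most $N-1$. If its degree equals $N-1$, then $(\Ga,\De)$ is the only permissible
pair, and $(\rank\Ga,\rank\De)$ is the bidegree of the solution.

{\rm (ii)} If $\U\ne\D^2$, then $\U=V\cup\{\lam_1,\dots,\lam_N\}$, where $V$ is a
distinguished variety of degree at most $N$. It is non-empty if and only if the
problem is extremal, and it contains every node if the problem is minimal.

{\rm (iii)} The solution is unique if and only if {\rm(\ref{sys})} can be solved
at each of the $N+1$ points $(\frac k{N+1},0)$, $0\le k\le N$.
\end{theorem}

\bp
If $h\equiv0$, then $Z=\U=\D^2$ by Lemmas~\ref{l1} and \ref{l2}. If
$h\not\equiv0$, Lemma~\ref{l4} gives the first inclusion in
\[
\U\subseteq V\cup\{\lam_1,\dots,\lam_N\}\subseteq Z\subseteq\U .
\]
In both cases $\U=Z$, and the formula is Lemma~\ref{l1}.

(i) Here $h\equiv0$, so $\psi$ is inner, and $M(z)$ has rank $\rho-1$ throughout
$\D^2$. Fix a point whose first coordinate is none of the $x_j$. There the first
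$m$ rows of $M$ are independent, because the range of the block they form
contains every $a_j$. Add $\rho-1-m$ of the other rows to get a basis of the row
space. Near the chosen point, these rows together with the equation $\xi_0=1$
form a non-singular system, whose solution is $\xi=(1,E_zu(z))$. Now $\psi(z)$ is
the first coordinate of $T\xi$. By Cramer's rule, $\psi$ has bidegree at most
$(m,\rho-1-m)$, and hence degree at most $N-1$.

If the degree is $N-1$, the degree in $x$ must be $m$, and by symmetry the degree
in $y$ is $n$. Every permissible pair produces a solution whose bidegree is
bounded by its ranks, and this solution is $\psi$. So by (\ref{ker}) every
permissible pair has the same kernels as $(\Ga,\De)$. If there were two such
pairs, the line through them would contain a last permissible pair, by
compactness. That is impossible, since this last pair would be positive definite
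on the ranges of $\Ga$ and $\De$, and so would be the nearby pairs on the line.

(ii) At any point of $\D^2\setminus\U$, some $\rho$-by-$\rho$ minor $Q$ of $M$ is
non-zero, by Lemma~\ref{l2}. The polynomial $Q$ vanishes on $\U$. If it involves
$k$ of the first $m$ rows, its bidegree is at most $(k,\rho-k)$. The polynomial
that defines $V$ divides $Q$, so $V$ has degree at most $\rho\le N$.

Suppose the problem is minimal and $\lam_k\notin V$. Let $f_0$ have norm less
than $1$ and interpolate at the other nodes. Apply Lemma~\ref{l4} with
$z_0=\lam_k$ and $\nu=w_k-f_0(\lam_k)$. Then $(f+\e f_0)/(1+\e)$ solves the whole
problem and has norm less than $1$, a contradiction. So $V$ contains the nodes.

Any extremal problem has a minimal subproblem, whose uniqueness set is contained
in $\U$ and is infinite by what we have just proved. So $V\ne\emptyset$. If the
problem is not extremal, we can add small polynomials vanishing at the nodes to a
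solution of norm less than $1$, and so $V=\emptyset$.

(iii) If $\U\ne\D^2$, then by (ii) some point of $\D\times\{0\}$ is not in $\U$.
Choose the minor $Q$ to be non-zero at that point. Then $Q(x,0)$ has at most $N$
zeros, so $\U$ contains at most $N$ points of $\D\times\{0\}$.
\ep

The three point theorem of \cite{am00} is the first part of the following.

\begin{cor}\label{three}
Suppose the problem is minimal and non-degenerate. If $N=3$, the solution is
unique and has bidegree $(1,1)$, and $\Ga$ and $\De$ are unique and of rank one.
If $N=4$, then either the solution is unique and has bidegree $(1,1)$, $(1,2)$ or
$(2,1)$, or $\U$ is a distinguished variety of bidegree $(2,2)$.
\end{cor}

\bp
Suppose $\U\ne\D^2$, so that $\U=V$ contains the nodes. If $V$ had degree one in
$y$, it would be the graph of an analytic map $g:\D\to\D$, and $\psi(x,g(x))$
would be a solution depending on $x$ alone. So $V$ has degree at least $2$ in
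$y$, and likewise in $x$. Both assertions now follow from Theorem~\ref{full}.
\ep

\section{Finding $\Ga$ and $\De$ of small rank}\label{low}

Uniqueness is governed by the permissible pairs of largest rank. For solutions of
low degree we need pairs of small rank, and we find them by minimizing the trace
of $\Ga$.

\begin{lemma}\label{rank}
Every solvable problem has a permissible pair with $\rank\Ga+\rank\De\le N$.
\end{lemma}

\bp
Let $\mathcal C$ be the convex cone of all matrices
$W'=\La^1\cdot\Ga'+\La^2\cdot\De'$ with $\Ga',\De'\ge0$, and let $v(W')$ be the
least value of $\tr\Ga'$ in such a representation. The minimum is attained, by
compactness, and $v$ is convex. Let $\e>0$. The matrix $W+\e I$ has a
representation with $\Ga'$ positive definite, and $\Ga'\mapsto\La^1\cdot\Ga'$ is
a linear automorphism of the Hermitian matrices. So $W+\e I$ is an interior point
of $\mathcal C$, and $v$ has a subgradient there. Write it as $-K$, with $K$
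Hermitian, using the pairing $[A,B]=\sum A_{ij}B_{ij}=\tr(AB^t)$.

Let $(\Ga,\De)$ attain $v(W+\e I)$, and put
\[
Q_1=I+\La^1\cdot K,\qquad Q_2=\La^2\cdot K .
\]
The subgradient inequality shows that $(\Ga,\De)$ minimizes
\[
\tr\Ga'+[\La^1\cdot\Ga'+\La^2\cdot\De',K]=[\Ga',Q_1]+[\De',Q_2]
\]
over all $\Ga',\De'\ge0$. Hence $Q_1,Q_2\ge0$ and $[\Ga,Q_1]=[\De,Q_2]=0$, so
\begin{equation}\label{slack}
\rank\Ga\le N-\rank Q_1,\qquad \rank\De\le N-\rank Q_2 .
\end{equation}

Eliminating $K$ gives $\La^2\cdot Q_1-\La^1\cdot Q_2=\La^2\cdot I$. If $D_1$ and
$D_2$ are the diagonal matrices with entries $x_j$ and $y_j$, this reads
\[
Q_1+D_1^*Q_2D_1=D_2^*Q_1D_2+Q_2+(I-D_2^*D_2).
\]
The right side is positive definite, so $\rank Q_1+\rank Q_2\ge N$. By
(\ref{slack}), $\rank\Ga+\rank\De\le N$. As $\e\to0$ these pairs stay bounded.
Any limit point is permissible and satisfies the same inequality.
\ep

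Theorem~\ref{B} follows by applying the construction of Section~\ref{prelim} to
this pair, with $T$ unitary.

\section{Open sets of problems with many solutions}\label{gen}

Fix $r\ge s\ge2$ with $r+s=N$, and let $f_{ab}$ denote the Taylor coefficient of
$x^ay^b$ in $f$. The functional $f_{r0}+f_{0s}$ attains its norm on
$H^\infty(\D^2)$ at $x^r$, at $y^s$, and at their convex combinations. We shall
perturb it so that its maximizers stay away from $x^r$ and $y^s$, and then
approximate the perturbed functional by a combination of $N$ point evaluations.

For $\tau\in\T$, the set $\{z\in\T^2:y^s=\tau x^r\}$ is a coset of a closed
subgroup of $\T^2$. Let $\mu_\tau$ be its invariant probability measure. Then
$\int x^ay^b\,d\mu_\tau$ equals $\tau^k$ if $(a,b)=(-kr,ks)$ for an integer $k$,
and equals $0$ otherwise.

\begin{lemma}\label{coef}
If $\|f\|\le1$ and $0<\e\le\frac12$, then
\[
|f_{r0}|+|f_{0s}|+\e|f_{11}|\le1+4\e^2\min(|f_{r0}|,|f_{0s}|).
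\]
\end{lemma}

\bp
Dilating and rotating the variables, we may assume that $f$ is analytic near
$\overline\D{}^2$ and that $f_{r0},f_{0s}\ge0$. The function
$\omega=1-\re(\bar x^rf)$ is non-negative on $\T^2$. Since $r,s\ge2$,
\[
\int\omega\,d\mu_\tau=1-f_{r0}-f_{0s}\re\tau,\qquad
\int x^{r-1}\bar y\,\omega\,d\mu_\tau
=-\tfrac12\big(f_{11}+\bar\tau\,\overline{f_{r-1,s-1}}\big).
\]
With $d=1-f_{r0}-f_{0s}$, it follows that
\[
\big|\tau f_{11}+\overline{f_{r-1,s-1}}\big|\le2d+f_{0s}|1-\tau|^2 .
\]
Use this for $\tau=1$ and for a $\tau$ with $|1-\tau|=4\e$. The triangle
inequality gives $4\e|f_{11}|\le4d+16\e^2f_{0s}$. Interchanging the variables
gives the same bound with $f_{r0}$ in place of $f_{0s}$.
\ep

\begin{lemma}\label{limit}
Suppose $\|f\|\le1$, $f_{r0}+f_{0s}=1$ and $f_{r0}f_{0s}\ne0$. Then $f_{k0}=0$
for $k<r$, and $f_{0k}=0$ for $k<s$. If $f$ is rational, its degree is at least
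$N$.
\end{lemma}

\bp
For $\sigma$ in the support of $\mu_1$, let
$f_\sigma(\zeta)=f(\sigma_1\zeta^s,\sigma_2\zeta^r)$. The coefficient of
$\zeta^{rs}$ in $\bar\sigma_1^rf_\sigma$ is continuous in $\sigma$, has modulus
at most $1$, and has mean $f_{r0}+f_{0s}=1$. So it is identically $1$, and
$f_\sigma(\zeta)=\sigma_1^r\zeta^{rs}$. Integrating this identity against
$\bar\sigma_1^k$ and $\bar\sigma_2^k$ gives the first assertion.

The identity also says that $f=x^r=y^s$ at all points of $\D^2$ where $x^r=y^s$.
Suppose $f=p_1/p_2$. The polynomial $p_1-x^rp_2$ is not zero, as $f_{0s}\ne0$,
and it vanishes at $s$ values of $y$ for each $x\in\D\setminus\{0\}$. So $f$ has
degree at least $s$ in $y$. Similarly, it has degree at least $r$ in $x$.
\ep

\noindent{\sc Proof of Theorem \ref{C}: }
Let $\e>0$ be small, and let $\delta=\e^4$. Put $\theta=1$ if $r>2$, and
$\theta=1+\e^2$ if $r=s=2$. Take as nodes the $N$ points
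\[
(\xi,-i\e\xi^{r-1})\ \text{ with }\xi^r=\delta,\qquad\quad
(0,\eta)\ \text{ with }\eta^s=-\theta\delta .
\]
For $0\le k<r$ and $0\le l<s$, define functionals on $H^\infty(\D^2)$ by
\[
\alpha_k(f)=\frac1r\sum_\xi\xi^{-k}f(\xi,-i\e\xi^{r-1}),\qquad
\beta_l(f)=\frac1s\sum_\eta\eta^{-l}f(0,\eta),\qquad
L=\frac{\alpha_0-\beta_0}{\delta}.
\]
Let $F_k$ be the Taylor coefficients of $\zeta\mapsto f(\zeta,-i\e\zeta^{r-1})$.
By Cauchy's estimates we have, uniformly for $\|f\|\le1$,
\[
\alpha_k(f)=F_k+O(\delta),\qquad\beta_l(f)=f_{0l}+O(\delta),\qquad
L(f)=F_r+\theta f_{0s}+O(\delta).
\]
Here $F_k=f_{k0}+O(\e)$ for $k<r$. Also $F_r=f_{r0}-i\e f_{11}$, with an extra
term $-\e^2f_{02}$ if $r=2$. By the choice of $\theta$,
\begin{equation}\label{Lexp}
L(f)=f_{r0}+f_{0s}-i\e f_{11}+O(\e^4).
\end{equation}
By Montel's theorem there is an $f$ with $\|f\|\le1$ and $L(f)=\|L\|$. Let
$\mathcal P_\e$ be the problem of interpolating its values at the nodes. Every
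solution $\phi$ has $L(\phi)=\|L\|$, so $\mathcal P_\e$ is extremal.

To estimate $\|L\|$, let
\[
g=\tfrac12(x^r+y^s)+\tfrac14i\e\,(xy+x^{r-1}y^{s-1}).
\]
At $(e^{ia},e^{ib})\in\T^2$,
\[
e^{-i(ra+sb)/2}g=\cos\frac{ra-sb}2+\frac{i\e}2\cos\Big(a+b-\frac{ra+sb}2\Big),
\]
so $\|g\|^2\le1+\e^2/4$. By (\ref{Lexp}), $|L(g)|\ge1+\e^2/4-O(\e^4)$. Hence
$\|L\|\ge1+\e^2/8-O(\e^4)$. Now (\ref{Lexp}) and Lemma~\ref{coef} show that every
solution $\phi$ of $\mathcal P_\e$ satisfies
\[
\phi_{r0}+\phi_{0s}=1+O(\e),\qquad
\min(|\phi_{r0}|,|\phi_{0s}|)\ge\tfrac1{32}-O(\e^2).
\]
Thus Lemma~\ref{limit} applies to every locally uniform limit, as $\e\to0$, of
solutions of $\mathcal P_\e$.

Let $\mathcal R$ be the set of rational functions of degree less than $N$ in the
closed unit ball of $H^\infty(\D^2)$. It is compact under locally uniform
convergence: normalize the denominators to have norm $1$, so that the numerators
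have norm at most $1$, and pass to a subsequence along which the bidegree is
constant and both converge. By Lemma~\ref{limit}, $\mathcal P_\e$ has no solution
in $\mathcal R$ when $\e$ is small.

Next, $\mathcal P_\e$ is minimal for small $\e$. Suppose not, along a sequence
$\e\to0$, and let $\phi_\e$ solve $\mathcal P_\e$. By the Hahn--Banach theorem
there is a linear combination $L'$ of the evaluations at $N-1$ of the nodes with
$\|L'\|=L'(\phi_\e)=1$. The $N$ functionals
$L,\alpha_0,\dots,\alpha_{r-1},\beta_1,\dots,\beta_{s-1}$ converge in norm to
linearly independent functionals. So they form a basis for the span of the $N$
evaluations, and
\[
L'=tL+\sum_{k=0}^{r-1}t_k\alpha_k+\sum_{l=1}^{s-1}t_l'\beta_l
\]
with coefficients that remain bounded. The omitted node has weight zero in $L'$,
so either $t=-\delta\sum t_k\xi^{-k}$ for some $\xi$, or
$t=\delta\sum t_l'\eta^{-l}$ for some $\eta$. In both cases $t\to0$. By
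Lemma~\ref{limit}, $\alpha_k(\phi_\e)$ and $\beta_l(\phi_\e)$ also tend to $0$.
Therefore $L'(\phi_\e)\to0$, a contradiction.

Fix a small $\e$. Having no solution in $\mathcal R$ is an open condition on the
data, because $\mathcal R$ is compact. Having a solution of norm less than $1$ is
an open condition on the data of each subproblem, because small errors can be
corrected by small polynomials. So every extremal problem close to $\mathcal P_\e$
is minimal and has no solution in $\mathcal R$. By Theorem~\ref{full}(i), it has
more than one solution. It is non-degenerate, since an extremal degenerate
problem is solved by a Blaschke product of degree less than $N$.
\ep

Non-uniqueness is not generic either. Suppose the $x_j$ are distinct and the
$y_j$ are so small that $y_j=g(x_j)$ for some $g\in H^\infty(\D)$ with
$\|g\|<1$. If the problem is extremal, then so is the problem $x_j\mapsto w_j$ on
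the disk, and $\phi(x,g(x))$ is the same for all solutions $\phi$. So $\U$
contains the graph of $g$, which has limit points in $\T\times\D$.
Theorem~\ref{full} then forces $\U=\D^2$.

\section{Examples}\label{ex}

We finish by showing that the bounds in Theorem~\ref{A} are attained, and that
the degree can be divided between the variables in any way.

\begin{example}{\rm
Let $m+n=N-1$. We construct an $N$ point problem whose unique solution has
bidegree $(m,n)$. If $n=0$, prescribe the values of $x^m$ at $N$ points of
$\D\times\{0\}$; the solution is unique by the last paragraph of
Section~\ref{gen}. The case $m=0$ is symmetric, so let $m,n\ge1$.

We start from an example in \cite{am00}. The function
\[
\phi_0(x,y)=\frac{x+y-2xy}{2-x-y}
\]
takes $(0,0)$, $(\frac25,0)$, $(0,\frac25)$ to $0,\frac14,\frac14$. The map
\[
\zeta\longmapsto\Big(\zeta\,\frac{2\zeta+1}{2+\zeta},\
\zeta\,\frac{2\zeta-1}{2-\zeta}\Big)
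\]
takes $0,\frac12,-\frac12$ to these nodes, so its composition with any solution
is $\zeta^2$. Thus the problem is extremal. It is minimal, as the subproblems are
solved by $\frac58x$, $\frac58y$ and $\frac14$, and it is clearly non-degenerate.
By Corollary~\ref{three}, $\phi_0$ is the only solution.

Now prescribe the value $0$ at the origin, and the value $\frac14$ at the $m$
points $(x,0)$ with $x^m=\frac25$ and the $n$ points $(0,y)$ with $y^n=\frac25$.
Let $\phi$ be a solution. Average it over the rotations of $x$ by $m$th roots of
unity and of $y$ by $n$th roots of unity. The average is $g(x^m,y^n)$, where $g$
solves the three point problem, so $g=\phi_0$. Inner functions are extreme points
of the unit ball, so $\phi=\phi_0(x^m,y^n)$. This has bidegree $(m,n)$.}
\end{example}

\begin{example}{\rm
Let $r+s=N$ with $r,s\ge1$. Prescribe the value $\frac12$ at the $r$ points
$(x,0)$ with $x^r=\frac12$, and the value $0$ at the $s$ points $(0,y)$ with
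$y^s=-\frac12$. Averaging a solution as above gives a function $g(x^r,y^s)$ such
that $\zeta\mapsto g\big(\zeta,\frac{2\zeta-1}{2-\zeta}\big)$ fixes $0$ and
$\frac12$. By the Schwarz lemma, the problem is extremal. Both $x^r$ and
$(2y^s+1)/(2+y^s)$ are solutions, so $\U$ lies in the zero set of
\[
p=x^r(2+y^s)-(2y^s+1).
\]
This polynomial is irreducible, by Eisenstein's criterion at a root of $2y^s+1$.
Since $\U$ contains a non-empty distinguished variety, $\U=Z_p\cap\D^2$, which
has bidegree $(r,s)$.}
\end{example}

\end{document}
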